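\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\un}{\underline}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Euler approximation of a killed diffusion without boundary smoothness: sharp rates and application to the stationary regime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak order of the genuine Euler scheme of an elliptic diffusion killed outside a non-smooth open set. With step $h$, the total variation error is $O(h)$ in every Lipschitz domain. It is $O(\sqrt h)$ in every open set, uniformly in the set, and this bound is attained in dimension $d\ge3$. We deduce a Central Limit Theorem for decreasing step ergodic averages of barrier functionals with bounded measurable payoff. For Lipschitz barriers, these averages reach the rate $n^{-1/3}$ known for smooth functions of the marginal.
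\end{abstract}

\noindent\textit{AMS classification (2020)}: 60H35, 65C30, 60J60, 60F05, 42B20.

\section{Introduction}
In \cite{PP09,PP12}, Pag\`es and Panloup approximate the stationary law $\PP_\nu$ of a diffusion
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_t\in\R^d,
\end{equation}
from a single discretized trajectory. Given a grid $0=t_0<t_1<\cdots$, let $\un t$ be the last grid point not exceeding $t$. The \emph{genuine Euler scheme} is
\[
\xi_t=\xi_0+\int_0^tb(\xi_{\un s})ds+\int_0^t\sigma(\xi_{\un s})dW_s .
\]
Their procedure uses the grid $\Gamma_n=\gamma_1+\dots+\gamma_n$, where
\begin{equation}\label{steps}
(\gamma_n)\text{ is nonincreasing},\qquad\gamma_n\to0,\qquad\Gamma_n\to\infty .
\end{equation}
For a functional $F$ of a path on $[0,T]$, it estimates $\PP_\nu(F)$ by
\[
\bar\nu^{(n)}(F)=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_kF(\xi^{(\Gamma_{k-1})}),\qquad \xi^{(s)}=(\xi_{s+t})_{0\le t\le T}.
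\]
The Central Limit Theorem (CLT) of \cite{PP12} applies to bounded Lipschitz functionals for which a certain Poisson equation has a smooth solution. It gives the rate $n^{-1/4+\varepsilon}$, whereas the rate for smooth functions of the marginal is $n^{-1/3}$ \cite{LP}. Moreover, the application treated numerically in \cite{PP12} is a barrier option,
\begin{equation}\label{barrier}
F(\omega)=f(\omega_T)\one_{\{\tau_D(\omega)>T\}},\qquad\tau_D(\omega)=\inf\{t\ge0:\omega_t\notin D\},
\end{equation}
and this functional is discontinuous.

The rate for \eqref{barrier} depends on a finite horizon question: what is the weak error of the Euler scheme killed outside the open set $D$? Without killing it is $O(h)$, where $h$ is the step \cite{TT,BT}. The closest result to ours is that of Gobet \cite{G00}, who obtained order one, with an expansion, when $D$ is smooth and $f$ satisfies support or regularity conditions at the boundary. The half-space approximation \cite{G01} and the boundary correction \cite{GM} also rely on smoothness of the boundary. See \cite{BGG} for the strong approximation of exit times, and \cite{AJK,CH} for results in dimension one. When $\sigma$ is constant, Girsanov's theorem is available \cite{NT}. In general it is not, because $X$ and $\xi$ have different quadratic variations.

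The usual proofs of order one need several bounded derivatives, up to the boundary, of the solution of the Kolmogorov equation. These bounds already fail at the corner formed by barriers on two correlated assets. At a re-entrant corner, even the gradient is unbounded. We show that order one nevertheless holds in every Lipschitz domain, for every bounded Borel $f$. We also show that order $1/2$ holds with no assumption at all on $D$, and that no better order holds in this generality.

The method uses a hierarchy of parabolic equations for the moments of the last Euler increment. Energy estimates, valid in any open set, reduce the error to a single explicit bilinear term plus $O(h)$. On a Lipschitz domain this term is an odd singular integral over $\partial D$, which is bounded by the theorem of Coifman, McIntosh and Meyer. On a suitably perforated domain it has size $\sqrt h$.

\medskip
\noindent{\sc Additional notations.} We set $a=\sigma\sigma^*$ and $L=\frac12a_{ij}\partial_{ij}+b_i\partial_i$, summing over repeated indices. The formal adjoint of $L$ is $L^*$, and $L^z$ is the operator with coefficients frozen at $z$. We write $\langle u,v\rangle=\int uv\,dx$ and $\delta(x)=\dist(x,D^c)$. Functions on $D$ are extended by zero. For a grid $\pi$ of $[0,T]$, with largest step $h$, let
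\[
P_tf(x)=\E_x[f(X_t);\,\tau_D(X)>t],\qquad Q^\pi f(x)=\E_x[f(\xi_T);\,\tau_D(\xi)>T].
\]

\section{Main results}
\subsection{Assumptions and background}
The first assumption is in force throughout the paper.

\smallskip
\noindent$\mathbf{(E)}$: $b$ and $\sigma$ belong to $C_b^\infty$, and $a\ge\lambda I$ for some $\lambda>0$.

\smallskip
\noindent The killed processes only involve the values of $a$ and $b$ in $D$. For bounded $D$, our finite horizon results therefore need smoothness and ellipticity only near $\overline D$.

\smallskip
\noindent$\mathbf{(L)}$: There are $r_0\in(0,1]$ and $M<\infty$ such that, for each $p\in\partial D$ and in suitable orthonormal coordinates, $D$ coincides in $B(p,r_0)$ with the region above the graph of an $M$-Lipschitz function.

\smallskip
\noindent This covers bounded Lipschitz domains, their exteriors, half-spaces, orthants and $\R^d$. For the ergodic result we add a mean-reverting condition.

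\smallskip
\noindent$\mathbf{(R)}$: $\limsup_{|x|\to\infty}b(x)\cdot x/|x|<0$.

\smallskip
\noindent Let $V_\eta(x)=\exp(\eta\sqrt{1+|x|^2})$. Under $\mathbf{(R)}$, $LV_\eta\le C-cV_\eta$ for all small $\eta>0$. The semigroup $P^0_t$ of the unkilled diffusion has positive continuous densities. By \cite{DMT}, it has a unique invariant law $\nu$, with $\nu(V_\eta)<\infty$, and
\begin{equation}\label{ergo}
|P^0_t\phi-\nu(\phi)|\le Ce^{-ct}V_\eta\qquad\text{whenever }|\phi|\le V_\eta .
\end{equation}

We use the Coifman--McIntosh--Meyer theorem \cite{CMM} in its variable kernel form; see \cite[\S1]{MT} or \cite[\S3.5]{HMT}.

\begin{prop}\label{cmm}
Let $d\ge2$ and let $\Sigma\subset\R^d$ be an $M$-Lipschitz graph. Let $\mathcal K(x,z)$ be smooth for $z\neq0$, odd and homogeneous of degree $1-d$ in $z$, with each $z$-derivative bounded on $\R^d\times S^{d-1}$. Then the kernels $\mathcal K(x,x-y)\one_{\{|x-y|>r\}}$ define bounded operators on $L^2(\Sigma)$. Their norms are bounded independently of $r>0$, in terms of $d$, $M$ and these derivative bounds.
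\end{prop}

\subsection{Main results}
\begin{theorem}\label{thm1}
Let $T>0$, let $D\subset\R^d$ be open and let $x\in D$. Let $\pi$ be any grid of $[0,T]$, with largest step $h$.

\smallskip
\noindent$(a)$ {\sc Arbitrary open sets}: For every bounded Borel $f$,
\[
|Q^\pi f(x)-P_Tf(x)|\le C\sqrt h\,\|f\|_\infty ,
\]
where $C$ depends only on $T,b,\sigma$ and a positive lower bound for $\delta(x)$.

\smallskip
\noindent$(b)$ {\sc Lipschitz domains}: Under $\mathbf{(L)}$, for every bounded Borel $f$,
\[
|Q^\pi f(x)-P_Tf(x)|\le Ch\,\|f\|_\infty ,
\]
where $C$ may also depend on $r_0$ and $M$.
\end{theorem}

The order in $(b)$ is optimal even for $D=\R^d$ \cite{TT}. The order in $(a)$ is optimal too.

\begin{theorem}\label{thm2}
Let $d\ge3$ and $T>0$. There are coefficients satisfying $\mathbf{(E)}$ and a constant $c>0$ with the following property. For every large $n$, there are a connected open set $D_n$ and a point $x_n$ with $\dist(x_n,D_n^c)\ge1$ such that the scheme with constant step $h=T/n$ satisfies
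\[
\big|\PP_{x_n}(\tau_{D_n}(\xi)>T)-\PP_{x_n}(\tau_{D_n}(X)>T)\big|\ge c\sqrt h .
\]
\end{theorem}

We return to the stationary regime. By a \emph{barrier functional} we mean either a functional \eqref{barrier}, with $D$ open and $f$ bounded Borel, or its \emph{relative} version $\omega\mapsto F(\omega-\omega_0)$, where $0\in D$. Relative barriers arise when the asset price is normalized at the start of each window, as in \cite{PP12}.

\begin{theorem}\label{thm3}
Assume $\mathbf{(R)}$ and \eqref{steps}, let $\xi_0$ be deterministic, and let $F$ be a barrier functional. Take $q=1$ if $D$ satisfies $\mathbf{(L)}$, and $q=1/2$ otherwise. Then
\[
\E\big|\bar\nu^{(n)}(F)-\PP_\nu(F)\big|\le C\Big(\frac1{\sqrt{\Gamma_n}}+\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k^{1+q}\Big).
\]
If $\sum_{k\le n}\gamma_k^{1+q}=o(\sqrt{\Gamma_n})$, then
\[
\sqrt{\Gamma_n}\big(\bar\nu^{(n)}(F)-\PP_\nu(F)\big)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\sigma_F^2),\qquad
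\sigma_F^2=2\int_0^\infty\mathrm{Cov}_\nu\big(F(X^{(0)}),F(X^{(t)})\big)dt .
\]
\end{theorem}

\begin{remark}
Take $\gamma_n=n^{-\theta}$ and a Lipschitz barrier. The CLT holds for $1/3<\theta\le1$, with the variance of the exact diffusion. For $\theta=1/3$ the error is $O(n^{-1/3})$. For an arbitrary barrier, $\theta=1/2$ gives $O(n^{-1/4})$. No solvability assumption on a Poisson equation is needed.
\end{remark}

\begin{remark}
Theorem~\ref{thm3} requires ellipticity and a bounded drift. It thus does not contain the results of \cite{PP12}, and does not cover the Heston model. As in \cite{G00,PP12}, evaluating $F$ on the genuine scheme requires the crossing law of a Brownian bridge. We do not study the cost of that constant coefficient problem.
\end{remark}

Section~\ref{s3} introduces the moment hierarchy. Section~\ref{s4} derives the error expansion in an arbitrary open set, and Section~\ref{s5} bounds its leading term under $\mathbf{(L)}$. The three theorems are proved in Section~\ref{s6}. A computation needed for Theorem~\ref{thm2} is in the Appendix.

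\section{Preliminaries}\label{s3}
A \emph{weight} is a positive function $w$ on $\R^d$ such that $\nabla\log w\in C_b^\infty$. We fix one, and set
\[
H=\{v:wv\in L^2(D)\},\quad\|v\|=\|wv\|_{L^2},\qquad H_1=\{v:wv\in H^1_0(D)\},\quad\|v\|_1=\|wv\|_{H^1}.
\]
In Sections~\ref{s3} and~\ref{s4}, the constants implied by $\lesssim$ depend only on $b,\sigma$, the bounds on $\nabla\log w$ and its derivatives, and an upper bound for $T$. They depend neither on $D$ nor on the grid.

We recall three standard facts. First, $P_t$ is the semigroup of $L$ with form domain $H^1_0(D)$, as one sees by exhausting $D$ with smooth bounded open sets.

Second, let $A=1-\frac12\dv(a\nabla)$ be the self-adjoint operator on $L^2(D)$ with form domain $H_0^1(D)$. The generators of $wP_t^*w^{-1}$ and $w^{-1}P_tw$ differ from $-A$ by first order operators with bounded coefficients. By the spectral theorem and perturbation of analytic semigroups, either of these semigroups $S_t$ satisfies, for $0<t\le T$,
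\begin{equation}\label{semi}
\begin{gathered}
\|S_tg\|_{L^2}+\sqrt t\,\|S_tg\|_{H^1}+t\|AS_tg\|_{L^2}\lesssim\|g\|_{L^2},\\
\|S_tg\|_{H^1}+t^{-1/2}\|S_tg-g\|_{L^2}\lesssim\|g\|_{H^1}\qquad(g\in H_0^1(D)).
\end{gathered}
\end{equation}

Third, let $Z\in L^2(0,t;H_1)$, $t\le T$, solve $\partial_sZ=L^*Z+\dv\Theta+U$ in distributions, with $\Theta,U\in L^2(0,t;H)$. Testing with $w^2Z$ gives the energy inequality
\begin{equation}\label{energy}
\sup_{s\le t}\|Z_s\|^2+\int_0^t\|Z_s\|_1^2ds\lesssim\|Z_0\|^2+\int_0^t\|\Theta_s\|^2ds+\Big(\int_0^t\|U_s\|ds\Big)^2 .
\end{equation}

Consider one Euler step, with a possibly signed initial density $g\in H$. Let $p^z_s$ be the density at time $s$ of $z+b(z)s+\sigma(z)W_s$, killed outside $D$. For $\psi\in C_b^\infty(\R^d\times\R^d)$ define the \emph{moment}
\[
M_s[\psi](y)=\int_Dg(z)\psi(z,y)p_s^z(y)\,dz .
\]
Derivatives of $\psi$ are always taken in $y$. We say that $\psi$, or $M[\psi]$, has \emph{order} $m$ if the derivatives of $\psi$ of order less than $m$ vanish at $y=z$. For instance,
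\[
\alpha(z,y)=a(z)-a(y)\quad\text{and}\quad\beta(z,y)=b(z)-b(y)
\]
have order one. The killed scheme has density $\rho_s=M_s[1]$.

\begin{lemma}\label{moments}
Let $\psi$ have order $m\in\{0,1,2,3\}$. For $0<s\le T$ we have $M_s[\psi]\in H_1$ and
\begin{equation}\label{crude}
\|M_s[\psi]\|+\sqrt s\,\|M_s[\psi]\|_1\lesssim_\psi s^{m/2}\|g\| .
\end{equation}
Moreover, in distributions on $(0,T)\times D$,
\begin{equation}\label{hier}
(\partial_s-L^*)M[\psi]=\tfrac12\partial_{ij}M[\psi\alpha_{ij}]-\partial_iM[\psi\beta_i+a_{ij}(z)\partial_j\psi]+M[L^z\psi].
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p_s^z$ and $\omega=e^{N|\cdot-z|/\sqrt s}$. Since $p$ is dominated by a Gaussian density, $\|\omega p\|_{L^2}\lesssim_Ns^{-d/4}$ for every $N$. Apply \eqref{semi} for the frozen operator between times $s/2$ and $s$. This gives $p\in H_0^1(D)$ and $\|\partial_sp\|_{L^2}\lesssim s^{-1-d/4}$. Test $\partial_sp=(L^z)^*p$ with $(\omega\wedge R)^2p$ and let $R\to\infty$. We obtain
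\[
\|\omega\nabla p\|_{L^2}^2\lesssim_N\|\partial_sp\|_{L^2}\|\omega^2p\|_{L^2}+s^{-1}\|\omega p\|_{L^2}^2\lesssim_Ns^{-1-d/2}.
\]
Let $k(z,y)$ denote $\psi p$ or $\sqrt s\,\nabla(\psi p)$. Since $w(y)\le w(z)e^{C|y-z|}$, it follows that
\[
\int|k(z,y)|^2e^{|y-z|/\sqrt s}w(y)^2dy\lesssim s^{m-d/2}w(z)^2 .
\]
By the Cauchy--Schwarz inequality, $|\int gk\,dz|^2\lesssim s^{d/2}\int g^2|k|^2e^{|y-z|/\sqrt s}dz$. Integrating in $y$ gives \eqref{crude}. If $g$ is bounded with compact support, $M_s[\psi]$ is a Bochner integral in $H_1$. The general case follows by density.

For $\phi\in C_c^\infty(D)$, It\^o's formula gives $\partial_s\langle p_s^z,\psi\phi\rangle=\langle p_s^z,L^z(\psi\phi)\rangle$. Since
\[
L^z(\psi\phi)=\psi L\phi+\tfrac12\psi\alpha_{ij}\partial_{ij}\phi+(\psi\beta_i+a_{ij}(z)\partial_j\psi)\partial_i\phi+(L^z\psi)\phi ,
\]
integration against $g(z)dz$ gives \eqref{hier}.
\end{proof}

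On a whole grid, $\rho_t$ denotes the density of the killed scheme with $\rho_0=g$. The moment $M_t[\psi]$ is then that of the current step, built from $\rho_{\un t}$.

\begin{lemma}\label{stab}
On $[0,T]$,
\begin{equation}\label{forward}
\partial_t\rho=L^*\rho+\dv\Theta,\qquad\Theta_i=\tfrac12\partial_jM[\alpha_{ij}]-M[\beta_i],\qquad\|\Theta_t\|\lesssim\|\rho_{\un t}\|,
\end{equation}
and $\sup_{t\le T}\|\rho_t\|^2+\int_0^T\|\rho_t\|_1^2dt\lesssim\|g\|^2$.
\end{lemma}

\begin{proof}
Inside a step, \eqref{forward} follows from Lemma~\ref{moments}. Also $M_s[1]\to g$ in $H$ as $s\to0$: this is clear for $g\in C_c(D)$, and it extends to $H$ by \eqref{crude}. Apply \eqref{energy} from time $t_k+\varepsilon$ and let $\varepsilon\to0$. We see that $\rho\in L^2(0,T;H_1)\cap C([0,T];H)$, so the equation holds across grid points. The bound follows from \eqref{energy} and Gronwall's lemma.
\end{proof}

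\section{Expansion of the weak error in an arbitrary open set}\label{s4}
The bound \eqref{crude} uses no cancellation. Inserting it in the hierarchy improves it. Set
\[
c_{ijk}=a_{kl}\,\partial_la_{ij}.
\]

\begin{lemma}\label{boot}
Consider one step $[0,\gamma]$ with initial density $g$, and let $N^2=\gamma\|g\|^2+\int_0^\gamma\|\rho_s\|_1^2ds$.

\smallskip
\noindent$(i)$ If $\psi$ has order one, then $\sup_{s\le\gamma}\|M_s[\psi]\|^2+\int_0^\gamma\|M_s[\psi]\|_1^2ds\lesssim_\psi\gamma N^2$.

\smallskip
\noindent$(ii)$ If $\psi$ has order two, then $\int_0^\gamma\|M_s[\psi]\|_1^2ds\lesssim_\psi\gamma^2N^2$.

\smallskip
\noindent$(iii)$ We have $\displaystyle\int_0^\gamma\Big\|M_t[\alpha_{ij}]-\int_0^tP^*_{t-s}(c_{ijk}\partial_k\rho_s)ds\Big\|_1^2dt\lesssim\gamma^2N^2$.
\end{lemma}

\begin{proof}
We write $\mm_m$ for any finite array of moments of order $m$, and omit contractions of indices. Every moment splits as $M[\psi](y)=\psi(y,y)\rho(y)+\mm_1$.

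$(i)$ For $\psi$ of order one, $M_0[\psi]=0$ and \eqref{hier} takes the form
\begin{equation}\label{order1}
(\partial_s-L^*)M[\psi]=\dv(\nabla\mm_2+\mm_1)-a_{kl}(y)\,(\partial_l\psi)(y,y)\,\partial_k\rho+c'\rho+\mm_1 ,
\end{equation}
with $c'\in C_b^\infty$. By \eqref{crude}, $\int_0^\gamma\|\nabla\mm_2+\mm_1\|^2\lesssim\gamma^2\|g\|^2\le\gamma N^2$. The other terms have norm $\lesssim\sqrt\gamma N$ in $L^1(0,\gamma;H)$. Now apply \eqref{energy}.

$(ii)$ For $\psi$ of order two, there is $c''\in C_b^\infty$ such that
\[
(\partial_s-L^*)M[\psi]=\dv(\nabla\mm_3+\mm_1)+c''\rho+\mm_1 .
\]
Set $Z_s=M_s[\psi]-sc''\rho_s$. By \eqref{forward},
\[
(\partial_s-L^*)Z=\dv(\nabla\mm_3+\mm_1)+\mm_1-s\big(c''\dv\Theta+c''L^*\rho-L^*(c''\rho)\big).
\]
The last bracket equals $\dv\Theta'+U'$ with $\|\Theta'\|+\|U'\|\lesssim\|g\|$, because the commutator has order one. The term $\mm_1$ under the divergence contributes $O(\gamma^2N^2)$ to \eqref{energy}, by $(i)$. Every other term contributes $O(\gamma^3\|g\|^2)$, by \eqref{crude}. Thus $\int_0^\gamma\|Z_s\|_1^2ds\lesssim\gamma^2N^2$, and $sc''\rho_s$ satisfies the same bound.

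$(iii)$ Take $\psi=\alpha_{ij}$ in \eqref{order1}. The term containing $\partial_k\rho$ is $c_{ijk}\partial_k\rho$, and Duhamel's formula turns it into the stated integral. By $(i)$, $(ii)$ and \eqref{energy}, the terms containing moments contribute $O(\gamma^2N^2)$. Finally, $\|\int_0^tP^*_{t-s}(c'\rho_s)ds\|_1\lesssim\sqrt\gamma N$ by \eqref{semi}.
\end{proof}

\begin{prop}\label{expansion}
Let $D$ be any open set, $g\in H$ and $f/w\in L^2(D)$. Put $v_s=P_s^*g$ and $u_t=P_{T-t}f$. Then
\begin{equation}\label{half}
\|\rho_T-v_T\|\lesssim\sqrt h\,\|g\|,\qquad\|(Q^\pi f-P_Tf)/w\|_{L^2}\lesssim\sqrt h\,\|f/w\|_{L^2},
\end{equation}
and
\begin{equation}\label{star}
\langle g,Q^\pi f-P_Tf\rangle=-\frac12\int_0^T\!\!\int_{\un t}^t\big\langle\partial_jP^*_{t-s}(c_{ijk}\partial_kv_s),\partial_iu_t\big\rangle\,ds\,dt+O\big(h\|g\|\,\|f/w\|_{L^2}\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{stab}, the quantities $N^2$ of the successive steps have sum $\lesssim\|g\|^2$. Lemma~\ref{boot}$(i)$ therefore gives
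\[
\int_0^T\|\Theta_t\|^2dt\lesssim h\|g\|^2,\qquad\int_0^T\|M_t[\beta]\|^2dt\lesssim h^2\|g\|^2 .
\]
Applying \eqref{energy} to $\rho-v$, we get
\begin{equation}\label{diff}
\sup_{t\le T}\|\rho_t-v_t\|^2+\int_0^T\|\rho_t-v_t\|_1^2dt\lesssim h\|g\|^2 .
\end{equation}
Since $\langle g,Q^\pi f-P_Tf\rangle=\langle\rho_T-v_T,f\rangle$, this proves \eqref{half}.

Testing the equation for $\rho-v$ with $u$ gives
\[
\langle\rho_T-v_T,f\rangle=-\int_0^T\big\langle\tfrac12\partial_jM_t[\alpha_{ij}]-M_t[\beta_i],\partial_iu_t\big\rangle dt .
\]
The energy inequality for $u$, with weight $1/w$, gives $\int_0^T\|u_t/w\|_{H^1}^2dt\lesssim\|f/w\|_{L^2}^2$. Hence the term $M[\beta]$ goes into the remainder, and so does the error in Lemma~\ref{boot}$(iii)$. It remains to replace $\rho_s$ by $v_s$ in the Duhamel integral. By \eqref{energy} on each step and by \eqref{diff},
\[
\int_0^T\Big\|\int_{\un t}^tP^*_{t-s}\big(c_{ijk}\partial_k(\rho_s-v_s)\big)ds\Big\|_1^2dt\lesssim h\int_0^T\|\rho_s-v_s\|_1^2ds\lesssim h^2\|g\|^2.\qedhere
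\]
\end{proof}

We record a density bound that holds for arbitrary grids.

\begin{lemma}\label{density}
Let $D=\R^d$. The density of the scheme started at $x$ satisfies $\|\rho_t\|\lesssim t^{-d/4}w(x)$ for $0<t\le T$.
\end{lemma}

\begin{proof}
We have $\E_xw(\xi_s)\lesssim w(x)$ for $s\le T$. One Euler step of length $\gamma$ maps a law $\mu$ to a density of norm $\lesssim\gamma^{-d/4}\mu(w)$. So does the diffusion run for time $\gamma$, by the Gaussian upper bound \cite{Ar}. With Lemma~\ref{stab}, this shows that $Y=\sup_{t\le t_*}t^{d/4}\|\rho_t\|$ is finite for each $t_*\le T$.

Let $t\le t_*$ and cut the grid at $t$. If some step has length at least $t/4$, the one-step bound and Lemma~\ref{stab} give $\|\rho_t\|\lesssim t^{-d/4}w(x)$. Otherwise there is a grid point $s\in[t/4,t/2]$. Then \eqref{half} on $[s,t]$ gives
\[
\|\rho_t\|\lesssim t^{-d/4}w(x)+\sqrt t\,\|\rho_s\| .
\]
Thus $Y\le Cw(x)+C\sqrt{t_*}\,Y$, and $Y\lesssim w(x)$ for a fixed small $t_*$. If $t>t_*$, the grid cut at $t$ has either a point in $[t_*/2,t_*]$ or a step of length at least $t_*/2$. In both cases Lemma~\ref{stab} concludes.
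\end{proof}

\section{Study of the leading term on a Lipschitz domain}\label{s5}
In this section we assume $\mathbf{(L)}$, and constants may also depend on $r_0$ and $M$. We may suppose $d\ge2$: if $d=1$, add an independent Brownian coordinate and use $D\times\R$. Let $\HH$ be the surface measure on $\partial D$. For $v\in\Dom A$ put
\[
\|v\|_*=\|v\|_{H^1}^{1/2}\|Av\|_{L^2}^{1/2},\qquad\|v\|_\sharp=\|v\|_{H^1}^{1/8}\|Av\|_{L^2}^{7/8},
\]
so that $\|v\|_{H^1}\lesssim\|v\|_*\lesssim\|v\|_\sharp$.

The next lemma is a form of the Rellich estimate, which underlies the $L^2$ theory of harmonic measure \cite{Da77,JK}. We prove the version we need by Savar\'e's translation argument \cite{Sa}.

\begin{lemma}\label{rellich}
Let $v\in\Dom A$ and $0<r\le r_1:=r_0/32$.

\smallskip
\noindent$(i)$ There is $\nabla_rv\in H_0^1(D)^d$ such that $\|\nabla_rv-\nabla v\|_{L^2}+r\|\nabla_rv\|_{H^1}\lesssim\sqrt r\,\|v\|_*$.

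\smallskip
\noindent$(ii)$ In distributions on $\R^d$, $v-\frac12\dv(a\nabla v)=\one_DAv+k_v\HH$, where $\|k_v\|_{L^2(\HH)}\lesssim\|v\|_*$.
\end{lemma}

\begin{proof}
$(i)$ Take a partition of unity $(\zeta_m)$ subordinate to balls of radius $r_0/8$, with bounded overlap and uniformly bounded derivatives. Set $v^m=\zeta_mv$. Then $v^m\in\Dom A$, and $\sum_m\|v^m\|_*^2\lesssim\|v\|_*^2$ by the Cauchy--Schwarz inequality.

By $\mathbf{(L)}$, there are a constant $c>0$ and balls $B_m\subset B(0,2)$ of radius $c$ such that the translates $v^m_y=v^m(\cdot-ry)$, $y\in B_m$, are supported in $\{\delta\ge cr\}$. Near the boundary, one centers $B_m$ at the upward unit vector of the chart. These translates belong to $H_0^1(D)$. Writing $\mathfrak a$ for the quadratic form of $A$, we have
\[
\mathfrak a(v_y^m-v^m)=\mathfrak a(v_y^m)-\mathfrak a(v^m)-2\langle Av^m,v_y^m-v^m\rangle\lesssim r\|v^m\|_*^2 .
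\]
Here we used that $a$ is Lipschitz and that $\|v_y^m-v^m\|_{L^2}\le2r\|\nabla v^m\|_{L^2}$.

Let $\eta_m$ be translates of one smooth probability density, supported in $B_m$, and set
\[
\nabla_rv=\sum_m\int\nabla v_y^m\,\eta_m(y)dy .
\]
Then $r\partial_j\nabla_rv=\sum_m\int(\nabla v_y^m-\nabla v^m)\partial_j\eta_m(y)dy$, and $(i)$ follows by bounded overlap.

$(ii)$ Since $\nabla_rv=0$ on $\{\delta<cr\}$, part $(i)$ gives $\int_{\{\delta<r\}}|\nabla v|^2\lesssim r\|v\|_*^2$ for small $r$. The functional $\mu(\phi)=\mathfrak a(v,\phi)-\int_D\phi Av$ on $H^1(\R^d)$ vanishes on $H_0^1(D)$. Let $\phi\in C_c^\infty(\R^d)$ and $\chi_r=1\wedge(\delta/r)$. Then $\mu(\phi)=\mu((1-\chi_r)\phi)$. As $r\to0$, only the term containing $\nabla\chi_r$ survives. Hence
\[
|\mu(\phi)|\lesssim\limsup_{r\to0}\frac1r\int_{\{0<\delta<r\}}|\nabla v|\,|\phi|\lesssim\|v\|_*\|\phi\|_{L^2(\HH)} .
\]
The Riesz representation theorem gives $k_v$.
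\end{proof}

Part $(i)$ alone would give the following estimate with a factor $|\log t|$. The logarithm is removed by the oddness of a third order symbol. The estimate is close in spirit to Dahlberg's bilinear estimate \cite{Da86}.

\begin{lemma}\label{bilinear}
Let $c\in C_b^\infty$ and let $S_t$ be as in \eqref{semi}. For $u,v\in\Dom A$, $0<t\le T$ and all $i,j,k$,
\[
\big|\langle\partial_jS_t(c\,\partial_kv),\partial_iu\rangle\big|\lesssim_c\|v\|_\sharp\|u\|_\sharp .
\]
\end{lemma}

\begin{proof}
Put $r=\sqrt t$. By \eqref{semi} we may assume $r\le r_1$. Choose an even $\vartheta\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball, and let $J_r$ be the Fourier multiplier $\vartheta(r\zeta)$.

\smallskip
\noindent{\sc Step 1}: \emph{Passage to the whole space.} Let $Z=(S_t-J_r)(c\,\partial_kv)\in H^1(\R^d)$. Split $\partial_kv$ into $(\nabla_rv)_k$ and the remainder. Apply the second line of \eqref{semi} to the first piece and the first line to the remainder, and do likewise for $J_r$. Lemma~\ref{rellich}$(i)$ gives
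\[
\|Z\|_{L^2}+r\|\nabla Z\|_{L^2}\lesssim\sqrt r\,\|v\|_* .
\]
Therefore
\[
|\langle\partial_jZ,\partial_iu\rangle|\le|\langle\partial_jZ,\partial_iu-(\nabla_ru)_i\rangle|+|\langle Z,\partial_j(\nabla_ru)_i\rangle|\lesssim\|v\|_*\|u\|_* .
\]
It remains to bound $\langle O_rv,u\rangle$, where $O_r=-\partial_i\partial_jJ_r\,c\,\partial_k$.

\smallskip
\noindent{\sc Step 2}: \emph{Reduction to the boundary.} We use the standard calculus of the symbol classes $S^m=S^m_{1,0}(\R^d\times\R^d)$. The symbols of the $O_r$ are bounded in $S^3$. Let $\mathcal R$ have symbol $(1+\frac12a(x)\zeta\cdot\zeta)^{-1}$. It inverts $1-\frac12\dv(a\nabla)$ up to an operator of order $-1$. By Lemma~\ref{rellich}$(ii)$,
\[
v=\mathcal R(k_v\HH)+v',\qquad\|v'\|_{H^2(\R^d)}\lesssim\|Av\|_{L^2}.
\]
The trace theorem gives $\|k_v\HH\|_{H^{-3/4}}\lesssim\|v\|_*$, hence $\|\mathcal R(k_v\HH)\|_{H^{5/4}}\lesssim\|v\|_*$. In particular $\|v'\|_{H^1}\lesssim\|v\|_*$, and interpolation yields $\|v'\|_{H^{7/4}}\lesssim\|v\|_\sharp$. Decompose $u$ in the same way. Since $\frac54+\frac74=3$, all terms of $\langle O_rv,u\rangle$ containing $v'$ or $u'$ are $O(\|v\|_\sharp\|u\|_\sharp)$. We are left with
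\[
\big\langle\mathcal R^*O_r\mathcal R(k_v\HH),\,k_u\HH\big\rangle .
\]

\noindent{\sc Step 3}: \emph{The singular integral.} Up to a bounded family in $S^{-2}$, the symbol of $\mathcal R^*O_r\mathcal R$ is
\begin{equation}\label{symbol}
p(x,\zeta)\big(\vartheta(r\zeta)-\vartheta(\zeta)\big),\qquad p(x,\zeta)=\frac{4\sqrt{-1}\;c(x)\,\zeta_i\zeta_j\zeta_k}{(a(x)\zeta\cdot\zeta)^2}.
\end{equation}
The remainder maps $H^{-1}$ to $H^1$, so it contributes $O(\|v\|_*\|u\|_*)$.

Let $\mathcal K(x,\cdot)$ be the inverse Fourier transform of $p(x,\cdot)$. As $p$ is odd and homogeneous of degree $-1$, the kernel $\mathcal K$ satisfies the hypotheses of Proposition~\ref{cmm}. The inverse transform of $p\vartheta$ is bounded. That of $p(1-\vartheta)$ decays faster than any power for $|z|\ge1$. Both statements are uniform in $x$. By scaling, the kernel of \eqref{symbol} is, with $z=x-y$,
\[
\mathcal K(x,z)\one_{\{r<|z|\le r_1\}}+O\big(r^{1-d}(1+|z|/r)^{-d-1}+(1+|z|)^{-d-1}\big).
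\]
The first term is bounded on $L^2(\HH)$ uniformly in $r$: cover $\partial D$ by charts of bounded overlap and apply Proposition~\ref{cmm}. The second is uniformly bounded by Schur's test, because $\HH(B(x,R))\lesssim R^{d-1}+R^d$. Lemma~\ref{rellich}$(ii)$ concludes the proof.
\end{proof}

\begin{prop}\label{orderone}
Under $\mathbf{(L)}$, $\ \|(Q^\pi f-P_Tf)/w\|_{L^2}\lesssim h\,T^{-7/8}\|f/w\|_{L^2}$.
\end{prop}

\begin{proof}
In \eqref{star}, put $\hat v=wv$, $\hat u=u/w$ and $S_t=wP_t^*w^{-1}$. The integrand equals
\[
\langle\partial_jS_{t-s}(c_{ijk}\partial_k\hat v_s),\partial_i\hat u_t\rangle+O\big(\|\hat v_s\|_{H^1}\|\hat u_t\|_{H^1}\big).
\]
Indeed, the terms in which a derivative falls on $w$ are bounded by \eqref{semi}, after moving $\partial_j$ to the right whenever $\hat u_t$ is undifferentiated. By \eqref{semi} again,
\[
\|\hat v_s\|_\sharp\lesssim s^{-15/16}\|g\|,\qquad\|\hat u_t\|_\sharp\lesssim(T-t)^{-15/16}\|f/w\|_{L^2}.
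\]
The result follows from Lemma~\ref{bilinear} and duality, since
\[
\iint_{0<t-s<h}s^{-15/16}(T-t)^{-15/16}ds\,dt=C\int_0^h(T-r)^{-7/8}dr\lesssim hT^{-7/8}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{s6}
\noindent\textbf{Proof of Theorem~\ref{thm1}.}
We turn the $L^2$ bounds into pointwise bounds by a mean value argument. Let $\epsilon=\sqrt h$ in case $(a)$ and $\epsilon=h$ in case $(b)$. We may assume that $|f|\le1$ and that $h$ is small. Fix $R\le1$ with $3R\le\delta(x)$, and let $B=B(x,R)$. Let $Q_kf$ denote the value computed by the killed scheme started at time $t_k$. Set $u_t=P_{T-t}f$ and $e_k=Q_kf-u_{t_k}$.

Apply Proposition~\ref{expansion} or~\ref{orderone} on $[t_k,T]$, with $w(y)=\exp\sqrt{1+|y-x|^2}$. This gives
\begin{equation}\label{localL2}
\|e_k\|_{L^2(B)}\le C\epsilon\qquad(t_k<T/2).
\end{equation}
For $y\in B$ and $t_k<T/2$, define
\[
\ell_k(y)=\min\big(R-|y-x|,\sqrt{T/2-t_k}\big),\qquad\mathcal S=\sup_{k,y}\ell_k(y)^{d+4}|e_k(y)|\le2 .
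\]
It suffices to show that $\mathcal S\le C\epsilon$.

Fix $(k,y)$ and write $\ell=\ell_k(y)$. If $\ell^4\le h$, then $\ell^{d+4}|e_k(y)|\le2h$. Suppose $\ell^4>h$, and let $\eta\in(0,1/4)$ be a constant to be chosen. If $h\le\eta^2$, then $h\le\eta\ell^2$, so there is an index $l$ with $\eta\ell^2\le t_l-t_k\le2\eta\ell^2$.

Run the unkilled scheme from $(t_k,y)$. Let $\iota$ be the first index such that $|\xi_{t_\iota}-y|\ge\ell/4$, capped at $l$. Let $\Omega_0$ be the event that the path oscillates by more than $\ell/4$ within some step. The Markov and Doob inequalities give
\[
\PP(\Omega_0)\le Ch^3\ell^{-8}\le Ch,\qquad\PP(\iota<l)\le C\eta ,
\]
with $C$ independent of $\eta$. Outside $\Omega_0$, the path stays in $B(y,\ell/2)$ until $t_\iota$, and $\ell_\iota(\xi_{t_\iota})\ge\ell/2$. By the Markov property,
\[
Q_kf(y)=\E[Q_\iota f(\xi_{t_\iota});\Omega_0^c]+O(h).
\]

Multiply $u$ by a cutoff that equals $1$ on $B$ and is supported in $B(x,2R)$. By interior regularity, the product $\bar u$ has bounded derivatives of all orders for $t\le T/2$. For $z\in B$, Taylor's formula gives
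\[
\E\,\bar u_{t+\gamma}(z+\gamma b(z)+\sigma(z)W_\gamma)-\bar u_t(z)=\gamma(\partial_t+L)\bar u_t(z)+O(\gamma^2)=O(\gamma^2).
\]
Summing up to $\iota$ and subtracting, we obtain $e_k(y)=\E[e_\iota(\xi_{t_\iota});\Omega_0^c]+O(h)$.

On $\{\iota<l\}$ we use the definition of $\mathcal S$. On $\{\iota=l\}$ we use \eqref{localL2} and Lemma~\ref{density} with $w=1$. This yields
\[
|e_k(y)|\le C\eta\,(2/\ell)^{d+4}\mathcal S+C(\eta\ell^2)^{-d/4}\epsilon+Ch .
\]
Hence $\mathcal S\le C2^{d+4}\eta\,\mathcal S+C_\eta\epsilon$. Choosing $\eta$ small concludes the proof.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm2}.}
It suffices to treat $d=3$, since one can then add independent Brownian coordinates. The domain will have many asymmetric holes of size comparable to $\sqrt h$, with total capacity of order one. This is the critical regime of Cioranescu and Murat \cite{CM}.

\smallskip
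\noindent{\sc Step 1}: \emph{Construction.} Let $\varsigma=2+\tanh$, and take
\[
\sigma(x)=\mathrm{diag}(\varsigma(x_1),1,1),\qquad b(x)=(\tfrac12\varsigma\varsigma'(x_1),0,0).
\]
The only nonzero $c_{ijk}$ is $c_{111}=2\varsigma^3\varsigma'$. Let $\theta'=\varsigma(\theta)$, $\theta(0)=0$, and $\Phi(y)=(\theta(y_1),y_2,y_3)$. Then $X$ is the image of a Brownian motion under $\Phi$.

The Appendix provides a smooth star-shaped compact set $K\subset B(0,2)$ whose equilibrium potential $\varphi$ (harmonic outside $K$, equal to $1$ on $\partial K$ and to $0$ at infinity) satisfies
\begin{equation}\label{IK}
I_K:=\int_{\R^3\setminus K}\partial_1\varphi\,\partial_{11}\varphi>0 .
\end{equation}
We use parameters $\varepsilon>0$, $N\ge4$, $\kappa\ge1$ and $\eta\in(0,T/4)$. They will be fixed in this order, and $o(1)$ refers to $h\to0$ with these parameters fixed. Put $r=\kappa\sqrt h$ and $R=(r/\varepsilon)^{1/3}$. Let $(y_j)$ be the points of $R\mathbb Z^3\cap B(0,1)$. Their number is comparable to $\varepsilon/r$. Set
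\[
\mathcal O=B(0,10)\setminus\bigcup_j(y_j+rK),\qquad D=\Phi(\mathcal O).
\]
Let $\tilde g$ be a fixed smooth probability density supported in $B(5e_1,1)$. Let $g$ be the density of its image under $\Phi$, and let $f=\one_D$. The support of $g$ is at distance at least $1$ from $D^c$. It therefore suffices to prove $\langle g,Q^\pi f-P_Tf\rangle\ge c\sqrt h$.

Let $\tilde P$ be the semigroup of Brownian motion killed outside $\mathcal O$, and set $\tilde v_s=\tilde P_s\tilde g$ and $\tilde u_t=\tilde P_{T-t}1$. Then $v_s=(\tilde v_s\circ\Phi^{-1})/\varsigma$ and $u_t=\tilde u_t\circ\Phi^{-1}$. As $D$ is smooth, \eqref{star} with $w=1$ becomes
\begin{equation}\label{star2}
\langle g,Q^\pi f-P_Tf\rangle=\frac12\int_0^T\!\!\int_{\un t}^t\mathcal B(s,t)\,ds\,dt+O(h),\qquad\mathcal B(s,t)=\langle P^*_{t-s}(c_{111}\partial_1v_s),\partial_{11}u_t\rangle .
\end{equation}
By \eqref{semi}, $|\mathcal B(s,t)|\le C[(t-s)s(T-t)]^{-1/2}$. The region where $s<\eta$ or $t>T-\eta$ thus contributes $O(\sqrt{\eta h})$. From now on, $\eta\le s\le t\le T-\eta$. In this range, $\Delta\tilde v_s$ and $\Delta\tilde u_t$ are bounded by a constant $C_\eta$. This follows from the spectral theorem and the bound $\|\tilde P_t\|_{L^2\to L^\infty}\le Ct^{-3/4}$.

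\smallskip
\noindent{\sc Step 2}: \emph{Localization near the holes.} Let $\mathcal O_j=\mathcal O\cap B(y_j,Nr)$, and let $\phi$ be $\tilde v_s$ or $\tilde u_t$. We sum the local $H^2$ estimates, taken at scale $r$ near the holes and at scale $Nr$ away from them. This gives
\begin{equation}\label{H2}
r\|\nabla^2\phi\|_{L^2(\mathcal O)}+Nr\|\nabla^2\phi\|_{L^2(\mathcal O\setminus\bigcup\mathcal O_j)}\le C\|\phi\|_{H^1}+CNr\|\Delta\phi\|_{L^2}=C\|\phi\|_{H^1}+o(1).
\end{equation}
For $G\in H^1(D)$, split $G$ using the cutoff $1\wedge(\delta/\sqrt h)$. Then \eqref{semi} and the trace inequality at scale $r$ give, for $t-s\le h$,
\[
\|P^*_{t-s}G-G\|_{L^2}\le C\|G\|_{L^2(\delta<\sqrt h)}+C\sqrt h\,\|G\|_{H^1(D)}\le C\kappa^{-1/2}\big(\|G\|_{L^2}+r\|\nabla G\|_{L^2(D)}\big).
\]
We use this with $G=c_{111}\partial_1v_s$ to remove $P^*_{t-s}$ from $\mathcal B$, and then change variables by $\Phi$. The leading coefficient becomes $\tilde c=2\varsigma'\circ\theta>0$. The lower order terms are $O(\|v_s\|_{H^1}\|u_t\|_{H^1})$, after an integration by parts in the term containing $\tilde v_s\partial_{11}\tilde u_t$. Together with \eqref{H2} and \eqref{semi}, this shows that, for small $h$,
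\begin{equation}\label{localize}
\Big|\mathcal B(s,t)-\sum_j\int_{\mathcal O_j}\tilde c\,\partial_1\tilde v_s\,\partial_{11}\tilde u_t\Big|\le\frac{C(\kappa^{-1/2}+N^{-1})}{r\sqrt{s(T-t)}} .
\end{equation}
Here $C$ does not depend on the four parameters.

\smallskip
\noindent{\sc Step 3}: \emph{Contribution of one hole.} Let $\lambda_j(\phi)\ge0$ be the mean of $\phi$ on $\partial B(y_j,R/2)$. Let $\bar\phi$ be the harmonic extension of its boundary values to the whole ball. Since $\phi$ is bounded, $|\bar\phi(y)-\lambda_j(\phi)|\le C|y-y_j|/R$. The function
\[
\phi-\bar\phi+\lambda_j(\phi)\,\varphi\big((\cdot-y_j)/r\big)
\]
is $O(r/R)$ on both boundary components of the perforated ball, and its Laplacian is bounded by $C_\eta$. By the maximum principle it is $O(r/R+C_\eta R^2)=o(1)$.

Thus $\phi(y_j+r\,\cdot)-\lambda_j(\phi)(1-\varphi)$ tends to zero uniformly on $B(0,2N)\setminus K$. It vanishes on $\partial K$, and its Laplacian is $O(C_\eta r^2)$. By elliptic regularity it tends to zero in $H^2(B(0,N)\setminus K)$. By scaling, uniformly in $j,s,t$,
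\[
\int_{\mathcal O_j}\tilde c\,\partial_1\tilde v_s\,\partial_{11}\tilde u_t=\tilde c(y_j)\lambda_j(\tilde v_s)\lambda_j(\tilde u_t)\int_{B(0,N)\setminus K}\partial_1\varphi\,\partial_{11}\varphi+o(1).
\]
For large $N$, the last integral exceeds $I_K/2$. All holes therefore contribute with the same sign.

\smallskip
\noindent{\sc Step 4}: \emph{Conclusion.} Brownian motion started at $y\in\partial B(y_j,R/2)$ hits a hole with probability at most
\[
\sum_i\frac{2r}{|y-y_i|}\le CrR^{-3}=C\varepsilon .
\]
Fix $\varepsilon$ small. Comparison with the unperforated ball shows that $\lambda_j(\tilde v_s)$ and $\lambda_j(\tilde u_t)$ are bounded below by a positive constant for $s,t\in[T/4,3T/4]$. Inserting this in \eqref{localize} and \eqref{star2}, we obtain
\[
\langle g,Q^\pi f-P_Tf\rangle\ge\frac hr\big(c_1-CN^{-1}-C\kappa^{-1/2}-C\kappa\sqrt\eta-o(1)\big),
\]
where $c_1>0$ does not depend on $N,\kappa,\eta$. Take $N$ and $\kappa$ large, and then $\eta$ small. Since $h/r=\sqrt h/\kappa$, the proof is complete.\hfill$\Box$

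\begin{remark}
The coefficients above do not depend on $x_2$. A disjoint union of translates of the sets $D_n$ in that direction is thus a single open set on which $\|Q^\pi-P_T\|_{L^2\to L^2}$ has exact order $\sqrt h$.
\end{remark}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm3}.}
We use a martingale decomposition over blocks of length $T$, as in \cite{PP12}, and a discrete Poisson equation, as in \cite{PP14}. Choose $\eta$ so small that \eqref{ergo} and the drift inequality hold for $V=V_\eta$, $V^2$ and $V^4$. Take $w=V^4$. Put $\bar F=F-\PP_\nu(F)$ and $\phi(x)=\E_x\bar F(X)$, so that $\nu(\phi)=0$. Let $(\mathcal F_t)$ be the Brownian filtration. The notation $O_{L^1}$ refers to bounds in $L^1(\PP)$.

\smallskip
\noindent{\sc Step 1}: \emph{Conditional biases.} For small $\gamma$, Taylor's formula gives
\[
\E\,w(z+\gamma b(z)+\sigma(z)W_\gamma)\le(1-c\gamma)w(z)+C\gamma .
\]
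Hence $\sup_k\E\,w(\xi_{\Gamma_k})<\infty$. By Lemma~\ref{density}, the densities of $\xi_{\Gamma_k}$, for large $k$, are bounded in $L^2(w^2dx)$. For such $s=\Gamma_k$ we obtain
\begin{equation}\label{bias1}
\E[\bar F(\xi^{(s)})\mid\mathcal F_s]=\phi(\xi_s)+O_{L^1}(\gamma_{k+1}^q).
\end{equation}
For \eqref{barrier}, this follows from Proposition~\ref{expansion} or~\ref{orderone} and the Cauchy--Schwarz inequality. For a relative barrier it follows from Theorem~\ref{thm1} applied to $x+D$, whose constant does not depend on $x$. Similarly, Proposition~\ref{orderone} with $D=\R^d$ gives, for $|\psi|\le V^2$ and grid points $t\in[s+T/2,s+3T]$,
\begin{equation}\label{bias2}
\E[\psi(\xi_t)\mid\mathcal F_s]=P^0_{t-s}\psi(\xi_s)+O_{L^1}(\gamma_{k+1}).
\end{equation}
For such $\psi$, interior parabolic estimates also give $|\partial_tP_t^0\psi|\le CV^2$ on $[T/2,3T]$.

\smallskip
\noindent{\sc Step 2}: \emph{The martingale.} Let $s_m=\un{mT}$, let $h_m$ be the step starting at $s_m$, and write $\E_m=\E[\,\cdot\mid\mathcal F_{s_m}]$. We discard finitely many $m$, so that $h_m\le T/4$ and Step 1 applies. The variable
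\[
Y_m=\int_{s_m}^{s_{m+1}}\bar F(\xi^{(\un t)})dt
\]
is bounded and $\mathcal F_{s_{m+3}}$-measurable. Let $G=\int_T^\infty P_t^0\phi\,dt$. By \eqref{ergo}, $|G|\le CV$, and $G-P_T^0G=\int_T^{2T}P_t^0\phi\,dt$. Step 1 gives
\[
\E_{m-1}Y_m=\int_T^{2T}P_t^0\phi(\xi_{s_{m-1}})dt+O_{L^1}(h_{m-1}^q)=G(\xi_{s_{m-1}})-\E_{m-1}G(\xi_{s_m})+O_{L^1}(h_{m-1}^q).
\]
Define
\[
\Delta_m=(\E_m-\E_{m-1})\big[Y_{m-3}+Y_{m-2}+Y_{m-1}+Y_m+G(\xi_{s_m})\big].
\]
These martingale differences are bounded in $L^4$. Let $m_n=\lfloor\Gamma_n/T\rfloor$. Since the steps are nonincreasing, $\sum_{m\le m_n}h_m^q\le C(1+\sum_{k\le n}\gamma_k^{1+q})$. Telescoping therefore yields
\begin{equation}\label{mart}
\Gamma_n\big(\bar\nu^{(n)}(F)-\PP_\nu(F)\big)=\sum_{m\le m_n}\Delta_m+O_{L^1}\Big(1+\sum_{k\le n}\gamma_k^{1+q}\Big).
\end{equation}
This proves the first assertion.

\smallskip
\noindent{\sc Step 3}: \emph{The conditional variance.} By the Markov property, $\E_{m-4}\Delta_m^2=\Psi_m(\xi_{s_{m-4}})$, where $0\le\Psi_m\le CV^2$. We claim that $\Psi_m$ converges pointwise to
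\[
\Psi(x)=\E_x\big[(\E[\Xi\mid\mathcal F_{4T}]-\E[\Xi\mid\mathcal F_{3T}])^2\big],\qquad\Xi=\int_T^{5T}\bar F(X^{(t)})dt+G(X_{4T}).
\]
To see this, shift the grid by $s_{m-4}$. Drive the resulting scheme $\xi^m$ and the diffusion $X$ by the same Brownian motion, both started at $x$. Then $\xi^m\to X$ locally uniformly in probability.

We use the following elementary fact. If $Z_m\to Z$ in probability and the densities of $Z_m$ are bounded in $L^2(w^2dx)$, then $\psi(Z_m)\to\psi(Z)$ in $L^1$ whenever $\psi/w\in L^2$. It is proved by approximating $\psi$ by functions in $C_c$. By Lemma~\ref{density}, it applies to $G$ and to the factor $f$ in $F$, for both kinds of barrier.

The other factor of $F$ is the indicator of an open set $\mathcal U$ of paths. For $t\in[T,5T]$, the argument for \eqref{bias1} and the same fact show that
\[
\PP\big((\xi^m)^{(\un t)}\in\mathcal U\big)\to\PP(X^{(t)}\in\mathcal U).
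\]
Since $\mathcal U$ is open, we also have $\PP(X^{(t)}\in\mathcal U,\ (\xi^m)^{(\un t)}\notin\mathcal U)\to0$. The indicators thus converge in $L^1$. Consequently the bracket defining $\Delta_m$ converges to $\Xi$ in probability, and in $L^2$ because it is bounded in $L^4$. The conditioning times tend to $3T$ and $4T$, and $t\mapsto\E[\Xi\mid\mathcal F_t]$ is continuous in $L^2$. This proves the claim. By dominated convergence,
\[
\E|\Psi_m-\Psi|(\xi_{s_{m-4}})\le C\|(\Psi_m-\Psi)/w\|_{L^2}\to0 .
\]

\noindent{\sc Step 4}: \emph{Conclusion.} Let $G'=\sum_{j\ge0}P^0_{jT}(\Psi-\nu(\Psi))$, so that $|G'|\le CV^2$. By Step 1,
\[
\Psi(\xi_{s_m})-\nu(\Psi)=G'(\xi_{s_m})-\E_mG'(\xi_{s_{m+1}})+O_{L^1}(h_m).
\]
On summing, the right side gives a telescoping term, a martingale with increments bounded in $L^2$, and a negligible remainder. So the Ces\`aro means of $\Psi(\xi_{s_m})$ tend to $\nu(\Psi)$ in $L^1$. The variables $\Delta_m^2-\E_{m-4}\Delta_m^2$ are bounded in $L^2$, and are orthogonal when their indices differ by at least $4$. Hence
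\[
\frac1{m_n}\sum_{m\le m_n}\Delta_m^2\to\nu(\Psi)\quad\text{in probability.}
\]
With the $L^4$ bound, the martingale CLT \cite[Theorem 3.2]{HH} applies. By \eqref{mart}, the limit law is $\mathcal N(0,\nu(\Psi)/T)$.

For the stationary diffusion, the decomposition \eqref{mart} holds with $s_m=mT$, with increments of variance $\nu(\Psi)$ and a remainder bounded in $L^2$. Therefore
\[
\frac{\nu(\Psi)}T=\lim_{t\to\infty}\frac1t\,\mathrm{Var}_\nu\int_0^tF(X^{(s)})ds=\sigma_F^2 ,
\]
the covariance being integrable by \eqref{ergo}.\hfill$\Box$

\section*{Appendix: an obstacle satisfying \eqref{IK}}
Let $Y(\omega)=5\omega_1^3-3\omega_1$ on $S^2$. Then $-\Delta_{S^2}Y=12Y$ and $\int Y\omega_1^3\,d\omega=\frac15\int Y^2d\omega>0$. For small $\epsilon>0$, consider the harmonic function
\[
\varphi(y)=|y|^{-1}+\epsilon\,Y(y/|y|)\,|y|^{-4}.
\]
It is radially decreasing on $\{|y|\ge1/2\}$. In that region, its level set $\{\varphi=1\}$ is a smooth radial graph $|y|=1+\epsilon Y+O(\epsilon^2)$. Let $K$ be the compact set it encloses. Then $\varphi$ is the equilibrium potential of $K$. With $n$ the outer normal of $K$, we have on $\partial K$, up to $O(\epsilon^2)$,
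\[
|\nabla\varphi|=1+2\epsilon Y,\qquad n=\omega-\epsilon\nabla_{S^2}Y,\qquad d\HH=(1+2\epsilon Y)d\omega .
\]
The divergence theorem and an integration by parts on the sphere give
\begin{align*}
I_K=-\frac12\int_{\partial K}|\nabla\varphi|^2n_1^3\,d\HH
&=-\frac\epsilon2\int_{S^2}\big(6Y\omega_1^3-\nabla_{S^2}(\omega_1^3)\cdot\nabla_{S^2}Y\big)d\omega+O(\epsilon^2)\\
&=3\epsilon\int_{S^2}Y\omega_1^3\,d\omega+O(\epsilon^2).
\end{align*}
This is positive for small $\epsilon$.\hfill$\Box$

\end{document}
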